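\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\xx}{{\zeta}}
\newcommand{\xt}{{\bar{\zeta}}}
\newcommand{\vt}{\widetilde{v}}
\newcommand{\Pt}{\widetilde{\Phi}}
\newcommand{\NT}{\widetilde{\mathcal{N}}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\Cper}{C_{\mathrm{per}}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks[3]

\title{A short proof of the nonlinear stability of periodic wave trains in reaction-diffusion systems against $C_{\mathrm{ub}}$-perturbations}
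\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Rijk proved that diffusively spectrally stable wave trains in reaction-diffusion systems are nonlinearly stable against small bounded, uniformly continuous perturbations, and that their phase follows a viscous Hamilton-Jacobi equation. We give a short, self-contained proof of this theorem. We write the solution as a modulated wave train plus a remainder, using an ansatz that contains the Cole-Hopf transform and a corrector proportional to the second derivative of the phase. With this corrector, the remainder and the whole nonlinearity decay at the integrable rate $t^{-3/2}$. The problem stays semilinear, no derivative of the remainder has to be tracked, and one application of the contraction mapping principle solves it. The argument also removes the logarithmic factors from the known decay rates.
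\end{abstract}

\section{Introduction}

Let $D \in \R^{n\times n}$ be symmetric and positive definite and let $f \colon \R^n \to \R^n$ be smooth. A \emph{wave train} of the reaction-diffusion system
\begin{equation}\label{RD}
\partial_t u = Du_{xx} + f(u), \qquad x \in \R,\ t \geq 0,\ u \in \R^n,
\end{equation}
is a solution $\phi_0(k_0x-\omega_0t)$ with a $1$-periodic profile $\phi_0$. In the coordinate $\xx = k_0x-\omega_0t$ the profile is an equilibrium of
\begin{equation}\label{RD2}
\partial_t u = F(u) := k_0^2Du_{\xx\xx} + \omega_0u_\xx + f(u).
\end{equation}
The linearization about this equilibrium has no spectral gap, so perturbations relax at best diffusively. Stability against localized perturbations goes back to Schneider~\cite{SCH}. Doelman, Sandstede, Scheel and Schneider~\cite{DSSS} showed that slow modulations of the phase are described on long time intervals by the viscous Hamilton-Jacobi equation
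\begin{equation}\label{e:HJ}
\partial_t\breve\gamma = d\breve\gamma_{\xx\xx} + a\breve\gamma_\xx + \nu\breve\gamma_\xx^2.
\end{equation}
Global results for localized perturbations, and for phase modulations with localized derivative, were obtained in~\cite{IYSA,JONZNL,JONZW,JONZ,JUN,SAN3}.

After the real Ginzburg-Landau equation had been treated in~\cite{HDRS}, de Rijk~\cite{dR} removed every localization assumption for the general system~\eqref{RD}. His proof works with the inverse-modulated perturbation $u(\xx-\gamma(\xx,t),t)-\phi_0(\xx)$, which solves a quasilinear equation. It couples five integral equations, recovers lost regularity from bounds on four derivatives of $u-\phi_0$, and builds on the pointwise Green's function estimates of~\cite{JUN}. Alexopoulos and de Rijk extended the method to the FitzHugh-Nagumo system~\cite{AdR1} and to large phase modulations~\cite{AdR2}. They keep the quasilinear equation and control regularity by nonlinear damping estimates. For the related problem of planar fronts, de Rijk and van Winden~\cite{dRvW} simplified the tracking of the modulation by letting it solve a forced Hamilton-Jacobi equation, again with an inverse-modulated perturbation.

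The purpose of this paper is to prove the main theorem of~\cite{dR} without a quasilinear equation and without any mechanism for regaining derivatives. The nonlinear argument consists of one chain-rule computation and one fixed point. We also prove all large-time linear estimates that it needs.

\subsection{Statement of main result}

Let $\Cub^m(\R)$ be the space of functions whose derivatives up to order $m$ are bounded and uniformly continuous, with the $W^{m,\infty}$-norm. We work under the hypotheses of~\cite{dR}. The first concerns existence.
\begin{itemize}
\item[(H1)] For some $k_0 \in \R\setminus\{0\}$ and $\omega_0 \in \R$, equation~\eqref{RD2} has a smooth, nonconstant, $1$-periodic equilibrium $\phi_0$.
\end{itemize}
The linearization $\El_0 = k_0^2D\partial_\xx^2 + \omega_0\partial_\xx + f'(\phi_0)$ acts on $\Cub(\R)$ with domain $\Cub^2(\R)$. Its Bloch operators
\[
\El(\xi) = k_0^2D(\partial_\xx+\ri\xi)^2 + \omega_0(\partial_\xx+\ri\xi) + f'(\phi_0)
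\]
act on $L^2_{\mathrm{per}}(0,1)$ with domain $H^2_{\mathrm{per}}(0,1)$. The other hypotheses express \emph{diffusive spectral stability}.
\begin{itemize}
\setlength\itemsep{0em}
\item[(D1)] Every nonzero point of $\sigma(\El_0)$ has negative real part.
\item[(D2)] For some $\theta>0$ we have $\Re\sigma(\El(\xi)) \leq -\theta\xi^2$ for all $\xi \in [-\pi,\pi)$.
\item[(D3)] The eigenvalue $0$ of $\El(0)$ is algebraically simple.
\end{itemize}

Write $\langle \varphi_1,\varphi_2\rangle = \int_0^1\varphi_1^*\varphi_2\,\de\xx$. Let $\Pt_0$ be the element of $\ker\El(0)^*$ with $\langle\Pt_0,\phi_0'\rangle = 1$. By (D3) and the implicit function theorem, see~\cite[Section~4.2]{DSSS}, there are $1$-periodic profiles $\phi(\cdot\,;k)$ and frequencies $\omega(k)$, smooth in $k$ near $k_0$, with
\begin{equation}\label{e:profile}
k^2D\partial_\xx^2\phi(\cdot\,;k) + \omega(k)\partial_\xx\phi(\cdot\,;k) + f(\phi(\cdot\,;k)) = 0,
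\end{equation}
and with $\phi(\cdot\,;k_0) = \phi_0$, $\omega(k_0) = \omega_0$ and $\langle\Pt_0,\partial_k\phi(\cdot\,;k_0)\rangle = 0$. The coefficients in~\eqref{e:HJ} are
\begin{equation}\label{e:coeff}
a = \omega_0-k_0\omega'(k_0), \qquad d = k_0^2\big\langle\Pt_0,D\phi_0'+2k_0D\partial_{\xx k}\phi(\cdot\,;k_0)\big\rangle, \qquad \nu = -\tfrac12k_0^2\omega''(k_0).
\end{equation}
Classical solutions are sought in
\[
X = C\big([0,\infty),\Cub(\R)\big) \cap C\big((0,\infty),\Cub^2(\R)\big) \cap C^1\big((0,\infty),\Cub(\R)\big).
\]

\begin{theorem}\label{t:main}
Assume {\upshape(H1)} and {\upshape(D1)--(D3)}. There are $\epsilon,M>0$ such that the following holds for every $v_0 \in \Cub(\R)$ with $E_0 := \|v_0\|_\infty<\epsilon$. Equation~\eqref{RD2} has a unique solution $u \in X$ with $u(0) = \phi_0+v_0$. There is a function $\gamma \in C^\infty([0,\infty)\times\R,\R)$, with $\gamma(0) = 0$ and $\gamma(t) \in \Cub^m(\R)$ for all $m \in \mathbb N_0$ and $t \geq 0$, such that
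\begin{align}
\|u(t)-\phi_0\|_\infty + \frac{\sqrt t}{\sqrt{1+t}}\|u_\xx(t)-\phi_0'\|_\infty &\leq ME_0, \label{e:m1}\\
\|u(\cdot-\gamma(\cdot,t),t)-\phi_0\|_\infty &\leq \frac{ME_0}{\sqrt{1+t}}, \label{e:m2}\\
\big\|u(\cdot-\gamma(\cdot,t),t)-\phi\big(\cdot\,;k_0(1+\gamma_\xx(\cdot,t))\big)\big\|_\infty &\leq \frac{ME_0}{1+t}, \label{e:m3}
\end{align}
and
\begin{equation}\label{e:m4}
\|\gamma(t)\|_\infty \leq ME_0, \qquad \|\gamma_\xx(t)\|_\infty,\ \|\partial_t\gamma(t)\|_\infty \leq \frac{ME_0}{\sqrt{1+t}}, \qquad \|\gamma_{\xx\xx}(t)\|_\infty \leq \frac{ME_0}{1+t}
\end{equation}
for all $t \geq 0$. Equation~\eqref{e:HJ} has a unique solution $\breve\gamma \in X$ with $\breve\gamma(0) = \Pt_0^*v_0$, and
\begin{equation}\label{e:m5}
t^{\frac j2}\big\|\partial_\xx^j(\gamma(t)-\breve\gamma(t))\big\|_\infty \leq M\left(E_0^2+\frac{E_0}{\sqrt{1+t}}\right), \qquad j = 0,1,\quad t \geq 0.
\end{equation}
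\end{theorem}

Terms with a factor $\sqrt t$ are read as zero at $t = 0$. Theorem~\ref{t:main} contains~\cite[Theorem~1.1]{dR}. There, the bound~\eqref{e:m3}, the last bound in~\eqref{e:m4} and the last term in~\eqref{e:m5} carry an additional factor $\log(2+t)$.

\subsection{Strategy of proof}

The direct approach is to write $u = U+w$, where $U$ is a wave train with modulated phase $\xx+\psi(\xx,t)$. The equation for $w$ is then semilinear, but it contains the term
\begin{equation}\label{e:bad}
\big(f'(U)-f'(\phi_0)\big)w.
\end{equation}
Its coefficient is of size $\|\psi\|_\infty$, which is small but does not decay. The semigroup $\re^{\El_0t}$ does not decay either, so~\eqref{e:bad} is a harmless perturbation only when $\|w(t)\|_\infty$ is integrable in time. The usual choice $U = \phi(\xx+\psi;k_0(1+\psi_\xx))$ leaves a remainder of size $\|\psi_{\xx\xx}\|_\infty \sim t^{-1}$, which just fails. Inverse modulation removes~\eqref{e:bad}, at the price of a quasilinear equation.

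We keep~\eqref{e:bad} and expand one order further. We take
\begin{equation}\label{e:U}
U[y] = \phi\big(\xx+\psi;k_0(1+\psi_\xx)\big) + \psi_{\xx\xx}\,\phi_2(\xx+\psi), \qquad \psi = h(y),
\end{equation}
where $\phi_2$ is a periodic corrector and $h$ is the inverse of the Cole-Hopf transform. If $y$ behaves like a bounded solution of the convective heat equation, then $U[y]$ solves~\eqref{RD2} up to an error of order $t^{-3/2}$. The linearization of $U$ at $y = 0$ likewise describes $\re^{\El_0t}$ up to an error of order $t^{-3/2}$. So we can look for a remainder $w$ that decays at this integrable rate. The only unknown is then a forcing $g$ with $\sup_t(1+t)^{3/2}\|g(t)\|_\infty<\infty$. It determines $y$ and $w$ linearly, and it is found by a contraction. The phase $\gamma$ is recovered at the end by inverting $\xx \mapsto \xx+\psi(\xx,t)$.

Most ingredients have a history. Modulation expansions such as~\eqref{e:U} go back to Howard and Kopell~\cite{HK} and were justified on finite time intervals in~\cite{DSSS}. Splitting off the critical Bloch mode with a cutoff in time, and defining the phase by the resulting Duhamel formula, is the method of~\cite{JONZNL,JONZW,JONZ}. The use of diffusive smoothing in $L^\infty$ is due to~\cite{HDRS}, and its combination with the Cole-Hopf transform to~\cite{dR}. Cole-Hopf profiles were built into an ansatz for source defects in~\cite{BNSZ}, and our $\psi$ solves a forced Hamilton-Jacobi equation, as in~\cite{dRvW}. Forward-modulated perturbations are used to control regularity in~\cite{AdR1,AdR2,ZUM}. Normal forms for diffusive stability appear in~\cite{GS,SW}, in~\cite{GS} together with a fixed point in time-weighted spaces. What is new here, to our knowledge, is the observation that the corrector $\phi_2$ makes the forward-modulated problem close by itself.

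\subsection{Outline}

In~\S\ref{sec:prelim} we list the classical facts that we use and define $\phi_2$. The linear estimates are proved in~\S\ref{sec:lin}, with the help of a kernel bound from Appendix~\ref{app:A}. In~\S\ref{sec:scheme} we compute the error of the ansatz, and in~\S\ref{sec:proof} we prove Theorem~\ref{t:main}. Consequences and limitations of the method are discussed in~\S\ref{sec:disc}.

\paragraph*{Notation.} The symbol $\lesssim$ denotes an inequality up to a constant that is independent of time, space and the functions being estimated. For an operator, $\|\cdot\|$ is the norm induced by $\|\cdot\|_\infty$. We put
\[
A = d\partial_\xx^2+a\partial_\xx, \qquad H = \partial_t-A, \qquad \lambda_h(\xi) = \ri a\xi-d\xi^2,
\]
so that $\lambda_h$ is the Fourier symbol of $A$.

\section{Preliminaries}\label{sec:prelim}

Hypotheses (H1) and (D1)--(D3) are in force from now on. Besides the family~\eqref{e:profile}, we take the following three textbook facts from the literature.

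\smallskip
\noindent\emph{Linear parabolic theory}~\cite[Chapter~9]{FRI},~\cite[Chapter~3]{LUN}. The operator $\El_0$ generates a strongly continuous analytic semigroup on $\Cub(\R)$. For $t>0$, $\re^{\El_0t}$ is an integral operator whose kernel is integrable in the second variable, and
\begin{equation}\label{e:short}
\big\|\re^{\El_0t}\big\| + \sqrt t\,\big\|\partial_\xx\re^{\El_0t}\big\| \lesssim 1, \qquad 0<t \leq 2.
\end{equation}

\noindent\emph{Mild solutions are classical}~\cite[Section~7.1]{LUN}. Put $\NT(\vt) = f(\phi_0+\vt)-f(\phi_0)-f'(\phi_0)\vt$. If $\vt \in C([0,\infty),\Cub(\R))$ satisfies
\begin{equation}\label{e:mild}
\vt(t) = \re^{\El_0t}v_0 + \int_0^t\re^{\El_0(t-s)}\NT(\vt(s))\,\de s, \qquad t \geq 0,
\end{equation}
then $u = \phi_0+\vt$ lies in $X$ and is the only solution of~\eqref{RD2} in $X$ with $u(0) = \phi_0+v_0$.

\smallskip
\noindent\emph{Analytic perturbation theory}~\cite[Chapter~VII and Theorem~IX.2.6]{KAT}. We regard $\El(\xi)$, $\xi \in \C$, as an operator on the space $\Cper$ of continuous $1$-periodic functions. It has compact resolvent and the same eigenvalues and multiplicities as on $L^2_{\mathrm{per}}(0,1)$. It generates an analytic semigroup $\re^{\El(\xi)t}$, which is holomorphic in $\xi$ and jointly norm continuous in $(\xi,t)$ for $t>0$. For small $\xi \in \C$ the eigenvalue $0$ continues holomorphically to a simple eigenvalue $\lambda_c(\xi)$ with holomorphic spectral projection $\Pi(\xi)$. For some $\xi_0 \in (0,\pi)$ and all $\xi \in [-\xi_0,\xi_0]$ we have
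\[
\Pi(\xi)\varphi = \big\langle\Pt_\xi,\varphi\big\rangle\Phi_\xi, \qquad \big\langle\Pt_\xi,\Phi_\xi\big\rangle = \big\langle\Pt_0,\Phi_\xi\big\rangle = 1,
\]
where the eigenfunctions $\Phi_\xi,\Pt_\xi \in \Cper$ of $\El(\xi)$ and $\El(\xi)^*$ are smooth in $\xi$.

\smallskip
Next we define the correctors. Write $\El(\xi) = \El(0)+\ri\xi B+(\ri\xi)^2k_0^2D$ with $B = 2k_0^2D\partial_\xx+\omega_0$, and put $\phi_1 = k_0\partial_k\phi(\cdot\,;k_0)$. Differentiating~\eqref{e:profile} at $k = k_0$ gives
\begin{equation}\label{e:phi1}
\El(0)\phi_1+B\phi_0' = a\phi_0', \qquad \big\langle\Pt_0,\phi_1\big\rangle = 0.
\end{equation}
Let $\phi_2$ be the smooth, real, $1$-periodic solution of
\begin{equation}\label{e:phi2}
\El(0)\phi_2+B\phi_1+k_0^2D\phi_0' = a\phi_1+d\phi_0', \qquad \big\langle\Pt_0,\phi_2\big\rangle = 0.
\end{equation}
It exists by the Fredholm alternative, because the solvability condition is the formula for $d$ in~\eqref{e:coeff}.

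\begin{lemma}\label{l:exp}
We have $d \geq \theta$ and, for $\xi \in [-\xi_0,\xi_0]$,
\[
\Re\lambda_c(\xi) \leq -\theta\xi^2, \qquad |\lambda_c(\xi)-\lambda_h(\xi)| + \big\|\Phi_\xi-\phi_0'-\ri\xi\phi_1-(\ri\xi)^2\phi_2\big\|_\infty \lesssim |\xi|^3.
\]
\end{lemma}
\begin{proof}
Expand $\El(\xi)\Phi_\xi = \lambda_c(\xi)\Phi_\xi$ in powers of $\ri\xi$, starting from $\lambda_c(0) = 0$ and $\Phi_0 = \phi_0'$. Let $(\mu,\varphi)$ be the coefficient of $(\ri\xi)^j$ in $(\lambda_c,\Phi_\xi)$, where $j \geq 1$. Then $\langle\Pt_0,\varphi\rangle = 0$, and $\El(0)\varphi-\mu\phi_0'$ is given by the lower coefficients. By (D3) this determines $(\mu,\varphi)$. So~\eqref{e:phi1} and~\eqref{e:phi2} show that the coefficients for $j = 1,2$ are $(a,\phi_1)$ and $(d,\phi_2)$. The remaining claims follow from (D2).
\end{proof}

\section{Semigroup decomposition and estimates}\label{sec:lin}

Fix an even function $\rho \in C_c^\infty((-\xi_0,\xi_0),\R)$ that equals $1$ near $0$. Fix a smooth real function $\chi$ with $\chi(t) = 0$ for $t \leq 1$ and $\chi(t) = 1$ for $t \geq 2$. Given a scalar function $\lambda(\xi)$ and a matrix-valued \emph{symbol} $b(\xi,\xx,\xt)$, let $T_t[\lambda,b]$ be the integral operator with kernel
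\begin{equation}\label{e:kernel}
K(\xx,\xt,t) = \frac1{2\pi}\int_\R\re^{\ri\xi(\xx-\xt)+\lambda(\xi)t}\,b(\xi,\xx,\xt)\,\de\xi.
\end{equation}
We say that $b$ has \emph{order} $m \in \mathbb N_0$ if $b = \xi^m\beta$, where $\beta$, $\partial_\xi\beta$ and $\partial_\xi^2\beta$ are bounded and continuous on $\R^3$. For such $b$, Lemma~\ref{l:kernel} gives
\begin{equation}\label{e:T}
\big\|T_t[\lambda,b]\big\| \lesssim t^{-\frac m2}, \qquad t \geq 1.
\end{equation}
This applies to $\lambda = \lambda_h$. If $b$ contains the factor $\rho(\xi)$, then by Lemma~\ref{l:exp} it applies uniformly to all convex combinations $\lambda$ of $\lambda_c$ and $\lambda_h$.

\subsection{The exponentially damped modes}

The critical part of the semigroup is $S_c(t) = T_t\big[\lambda_c,\rho(\xi)\Phi_\xi(\xx)\Pt_\xi(\xt)^*\big]$.

\begin{lemma}\label{l:damped}
There is $\delta>0$ such that $\|\re^{\El_0t}-S_c(t)\| \lesssim \re^{-\delta t}$ for $t \geq 1$.
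\end{lemma}
\begin{proof}
Put $R(\xi,t) = \re^{\El(\xi)t}-\rho(\xi)\re^{\lambda_c(\xi)t}\Pi(\xi)$. We first show that, for some $\delta>0$,
\begin{equation}\label{e:R}
\big\|\partial_\xi^lR(\xi,t)\big\| \lesssim \re^{-\delta t}, \qquad l = 0,1,2,\quad \xi \in [-\pi,\pi],\quad t \geq 1.
\end{equation}
By compactness it suffices to do so near each $\xi_* \in [-\pi,\pi]$. Let $P(\xi) = I$ if $\xi_* \neq 0$, and $P(\xi) = I-\Pi(\xi)$ if $\xi_* = 0$. On the range of $P(\xi_*)$ the operator $\El(\xi_*)$ has negative spectral bound. For $\xi_* = 0$ this follows from (D1) and (D3). Otherwise it follows from (D2), since $\El(\pi)$ is similar to $\El(-\pi)$. As the semigroup is analytic, $\|\re^{\El(\xi)t_*}P(\xi)\|<\frac12$ holds at $\xi = \xi_*$ for some $t_*>0$, and hence on a complex disc around $\xi_*$. By the semigroup property, $\re^{\El(\xi)t}P(\xi)$ decays exponentially, uniformly on a smaller disc. By Cauchy's estimates its $\xi$-derivatives do so near $\xi_*$. If $\xi_* = 0$, this operator equals $R(\xi,t)$ for real $\xi$ near $0$. If $\xi_* \neq 0$, the second term of $R$ and its derivatives also decay exponentially near $\xi_*$, by Lemma~\ref{l:exp}. This proves~\eqref{e:R}.

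Now let $g$ be continuous and supported in $[-1,1]$. Its Bloch transform
\[
\check g(\xi)(\xx) = \sum_{j \in \Z}\re^{-\ri\xi(\xx+j)}g(\xx+j)
\]
lies in $\Cper$, and $\|\partial_\xi^l\check g(\xi)\|_\infty \leq 2\|g\|_\infty$ for real $\xi$. We have $\re^{\El_0t}(\re^{\ri\xi\cdot}\varphi) = \re^{\ri\xi\cdot}\re^{\El(\xi)t}\varphi$ for $\varphi \in \Cper$, and $\re^{\El_0t}$ commutes with integer translations. Hence
\begin{equation}\label{e:bloch}
\re^{\ri\xi\xx}\big[\re^{\El(\xi)t}\check g(\xi)\big](\xx) = \sum_{j \in \Z}\re^{-\ri\xi j}\big[\re^{\El_0t}g\big](\xx+j),
\end{equation}
where the series converges absolutely because the kernel of $\re^{\El_0t}$ is integrable. The function~\eqref{e:bloch} is $2\pi$-periodic in $\xi$ with mean $[\re^{\El_0t}g](\xx)$. Since $\langle\Pt_\xi,\check g(\xi)\rangle = \int_\R\re^{-\ri\xi\xt}\Pt_\xi(\xt)^*g(\xt)\,\de\xt$, we obtain
\[
\big[(\re^{\El_0t}-S_c(t))g\big](\xx) = \frac1{2\pi}\int_{-\pi}^\pi\re^{\ri\xi\xx}\big[R(\xi,t)\check g(\xi)\big](\xx)\,\de\xi.
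\]
Near $\xi = \pm\pi$ the integrand equals the periodic function~\eqref{e:bloch}, so two integrations by parts produce no boundary terms. With~\eqref{e:R} they give
\[
\big|\big[(\re^{\El_0t}-S_c(t))g\big](\xx)\big| \lesssim \re^{-\delta t}(1+\xx^2)^{-1}\|g\|_\infty.
\]
A partition of unity writes any $g \in \Cub(\R)$ as $\sum_{j \in \Z}g_j$, with $g_j$ continuous, supported in $[j-1,j+1]$ and bounded by $\|g\|_\infty$. Both operators have integrable kernels and commute with integer translations. Summing the translated estimates over $j$ proves the lemma.
\end{proof}

\subsection{Second-order expansion of the critical mode}

We define
\[
S(t) = \chi(t)\,T_t\big[\lambda_c,\rho(\xi)\Pt_\xi(\xt)^*\big], \qquad Jy = \phi_0'y+\phi_1y_\xx+\phi_2y_{\xx\xx}, \qquad \widetilde S(t) = \re^{\El_0t}-JS(t).
\]
The operator $S(t)$ maps vector-valued functions to scalar ones and vanishes for $t \leq 1$. It is real, since $\xi \mapsto -\xi$ conjugates $\lambda_c(\xi)$ and $\Pt_\xi$.

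\begin{proposition}\label{p:lin}
Let $j \in \mathbb N_0$. As an operator from $\Cub(\R)$ to $\Cub^j(\R)$, $S(t)$ depends smoothly on $t \geq 0$. For $t \geq 0$ we have
\begin{equation}\label{e:S}
\big\|\partial_\xx^jS(t)\big\| \lesssim (1+t)^{-\frac j2}, \qquad \big\|\partial_\xx^jHS(t)\big\| + \big\|\widetilde S(t)\big\| \lesssim (1+t)^{-\frac32}.
\end{equation}
With $\Pt_0^*$ acting by pointwise multiplication, we have for $t>0$
\begin{equation}\label{e:Sheat}
t^{\frac j2}\big\|\partial_\xx^j\big(S(t)-\re^{At}\Pt_0^*\big)\big\| \lesssim (1+t)^{-\frac12}.
\end{equation}
\end{proposition}
\begin{proof}
For symbols that do not depend on $\xx$, the derivatives $\partial_\xx$ and $\partial_t$ act on $T_t[\lambda,b]$ by multiplying $b$ by $\ri\xi$ and by $\lambda(\xi)$. Differentiation under the integral is justified by the pointwise bound in Lemma~\ref{l:kernel}. So by~\eqref{e:T} every operator $\partial_t^l\partial_\xx^jS(t)$ is bounded uniformly in $t$. This gives the smoothness. Together with~\eqref{e:short} and $\|\partial_\xx^j\re^{At}\| \lesssim t^{-j/2}$, it also gives all estimates for $t \leq 2$.

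Let $t \geq 2$. The symbols of $\partial_\xx^jS(t)$, $\partial_\xx^jHS(t)$ and $S_c(t)-JS(t)$ are $\rho(\xi)\Pt_\xi(\xt)^*$ multiplied from the left by
\[
(\ri\xi)^j, \qquad (\ri\xi)^j\big(\lambda_c(\xi)-\lambda_h(\xi)\big), \qquad \big(\Phi_\xi-\phi_0'-\ri\xi\phi_1-(\ri\xi)^2\phi_2\big)(\xx).
\]
By Lemma~\ref{l:exp} they have orders $j$, $j+3$ and $3$. Thus~\eqref{e:T} and Lemma~\ref{l:damped} yield~\eqref{e:S}. Finally,
\begin{align*}
S(t)-\re^{At}\Pt_0^* &= T_t\big[\lambda_c,\rho\,(\Pt_\xi-\Pt_0)(\xt)^*\big] + T_t\big[\lambda_h,(\rho-1)\Pt_0(\xt)^*\big]\\
&\qquad + t\int_0^1T_t\big[\lambda_h+s(\lambda_c-\lambda_h),\rho\,(\lambda_c-\lambda_h)\Pt_0(\xt)^*\big]\,\de s.
\end{align*}
These symbols have orders $1$, $1$ and $3$, and $\partial_\xx^j$ raises each order by $j$. So~\eqref{e:T} yields~\eqref{e:Sheat}.
\end{proof}

\section{Nonlinear iteration scheme}\label{sec:scheme}

\subsection{The error of the ansatz}

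Let $h$ be the inverse of the increasing function $s \mapsto \int_0^s\re^{\nu\tau/d}\,\de\tau$. Thus $h(y) = \frac d\nu\log(1+\frac\nu dy)$ if $\nu \neq 0$, and $h(y) = y$ if $\nu = 0$. In both cases $h(0) = 0$, $h'(0) = 1$ and $dh''+\nu(h')^2 = 0$. Consequently $\psi = h(y)$ satisfies the Cole-Hopf identity
\begin{equation}\label{e:CH}
\partial_t\psi-d\psi_{\xx\xx}-a\psi_\xx-\nu\psi_\xx^2 = h'(y)Hy.
\end{equation}

Let $y(\xx,t)$ be a smooth scalar function and let $w(\xx,t)$ be $\R^n$-valued. We collect the quantities to be estimated in the vector
\[
p = p[y,w] = (y,y_\xx,y_{\xx\xx},q), \qquad q = \big(\partial_\xx^3y,\ \partial_\xx^4y,\ Hy,\ \partial_\xx Hy,\ \partial_\xx^2Hy,\ w\big).
\]
Fix $r>0$ so small that $U = U[y]$ in~\eqref{e:U} is a smooth function of $(\xx,p)$ for $|p| \leq r$. We call an expression in $y$ and $w$ \emph{negligible} if, for $|p| \leq r$, it equals
\begin{equation}\label{e:negl}
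c_1y_\xx^3+c_2y_\xx y_{\xx\xx}+c_3y_{\xx\xx}^2+c_4q
\end{equation}
with fixed smooth coefficients $c_i = c_i(\xx,p)$ that are $1$-periodic in $\xx$. We write $\equiv$ for equality up to a negligible expression. This relation is preserved under multiplication by such coefficients.

\begin{lemma}\label{l:res}
The expression $\partial_tU-F(U)$ is negligible.
\end{lemma}
\begin{proof}
Put $\kappa = \psi_\xx = h'(y)y_\xx$. By the chain rule, $\kappa^3$, $\kappa\kappa_\xx$, $\kappa_\xx^2$, $\kappa_{\xx\xx}$ and $\kappa_{\xx\xx\xx}$ are negligible. So are $h'(y)Hy$ and its first two $\xx$-derivatives. Hence~\eqref{e:CH} and its first two $\xx$-derivatives give
\[
\partial_t\psi \equiv a\kappa+\nu\kappa^2+d\kappa_\xx, \qquad \partial_t\kappa \equiv a\kappa_\xx, \qquad \partial_t\kappa_\xx \equiv 0.
\]
Put $\vartheta = \xx+\psi$ and $W(\vartheta,\kappa) = \phi(\vartheta;k_0(1+\kappa))$. Then $\vartheta_\xx = 1+\kappa$ and $U = W+\kappa_\xx\phi_2(\vartheta)$. Since $\kappa\kappa_\xx \equiv 0$, any smooth coefficient of $\kappa_\xx$ may be evaluated at $\kappa = 0$, where $W = \phi_0$ and $W_\kappa = \phi_1$. With all periodic profiles evaluated at $\vartheta$, we find
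\begin{align*}
\partial_tU &\equiv (a\kappa+\nu\kappa^2)W_\vartheta+\kappa_\xx\big(a\phi_1+d\phi_0'\big),\\
U_\xx &\equiv (1+\kappa)W_\vartheta+\kappa_\xx\big(\phi_1+\phi_2'\big),\\
U_{\xx\xx} &\equiv (1+\kappa)^2W_{\vartheta\vartheta}+\kappa_\xx\big(\phi_0'+2\phi_1'+\phi_2''\big),\\
f(U) &\equiv f(W)+\kappa_\xx f'(\phi_0)\phi_2.
\end{align*}
The last three lines and the profile equation~\eqref{e:profile} at $k = k_0(1+\kappa)$ give
\[
F(U) \equiv \big(\omega_0(1+\kappa)-\omega(k_0(1+\kappa))\big)W_\vartheta+\kappa_\xx\big(\El(0)\phi_2+B\phi_1+k_0^2D\phi_0'\big).
\]
By Taylor's theorem and~\eqref{e:coeff}, the first bracket equals $a\kappa+\nu\kappa^2$ up to a smooth multiple of $\kappa^3$. By~\eqref{e:phi2}, the second equals $a\phi_1+d\phi_0'$. Thus $F(U) \equiv \partial_tU$.
\end{proof}

\subsection{The nonlinearity}

The derivative of $U[\varepsilon y]$ at $\varepsilon = 0$ is $Jy$. Let $Q = U-\phi_0-Jy$ be the nonlinear part of the ansatz. Formally, $u = U+w$ solves~\eqref{RD2} exactly when $(\partial_t-\El_0)(Jy+w) = \Non$, where
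\begin{equation}\label{e:N}
\Non := \NT(U+w-\phi_0)-(\partial_t-\El_0)Q.
\end{equation}

\begin{lemma}\label{l:N}
The nonlinearity $\Non = \Non(\xx,p)$ has the form~\eqref{e:negl} with $c_4(\xx,0) = 0$.
\end{lemma}
\begin{proof}
Since $F(U) = \El_0(U-\phi_0)+\NT(U-\phi_0)$, we have
\[
\Non = \big[f(U+w)-f(U)-f'(\phi_0)w\big]-\big[\partial_tU-F(U)-(\partial_t-\El_0)Jy\big].
\]
The first bracket equals $\int_0^1(f'(U+sw)-f'(\phi_0))\,\de s\;w$, and the coefficient of $w$ vanishes at $p = 0$. For the second, use Lemma~\ref{l:res} to write $\partial_tU-F(U)$ in the form~\eqref{e:negl}, with coefficients $\tilde c_i$. Replacing $(y,w)$ by $(\varepsilon y,\varepsilon w)$ and differentiating at $\varepsilon = 0$ gives $(\partial_t-\El_0)Jy = \tilde c_4(\xx,0)q$. So the second bracket has the form~\eqref{e:negl} with last coefficient $\tilde c_4(\xx,p)-\tilde c_4(\xx,0)$.
\end{proof}

Let $Y_m$ be the Banach space of real scalar or vector-valued $g \in C([0,\infty),\Cub(\R))$ with
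\[
\|g\|_{Y_m} = \sup_{t \geq 0}\,(1+t)^{\frac m2}\|g(t)\|_\infty<\infty.
\]
We measure $p = (y,y_\xx,y_{\xx\xx},q)$ in $Z = Y_0\times Y_1\times Y_2\times Y_3$, with the sum of the four norms.

\begin{corollary}\label{c:N}
We have $\Non(\cdot,0) = 0$ and, for $p,\tilde p \in Z$ of norm at most $r$,
\[
\|\Non(\cdot,p)-\Non(\cdot,\tilde p)\|_{Y_3} \lesssim \big(\|p\|_Z+\|\tilde p\|_Z\big)\|p-\tilde p\|_Z.
\]
\end{corollary}
\begin{proof}
The maps $p \mapsto c_i(\cdot,p) \in Y_0$ are bounded and Lipschitz, and $\|g_1g_2\|_{Y_{l+m}} \lesssim \|g_1\|_{Y_l}\|g_2\|_{Y_m}$. In each term of~\eqref{e:negl} the indices of the factors add up to at least $3$. By Lemma~\ref{l:N}, at least two factors in each term vanish at $p = 0$.
\end{proof}

\subsection{The linear problem}

Given $v_0 \in \Cub(\R)$ and an $\R^n$-valued forcing $g \in Y_3$, we set
\begin{equation}\label{e:yw}
y(t) = S(t)v_0+\int_0^tS(t-s)g(s)\,\de s, \qquad w(t) = \widetilde S(t)v_0+\int_0^t\widetilde S(t-s)g(s)\,\de s.
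\end{equation}
By the definition of $\widetilde S$,
\begin{equation}\label{e:Jyw}
Jy(t)+w(t) = \re^{\El_0t}v_0+\int_0^t\re^{\El_0(t-s)}g(s)\,\de s.
\end{equation}

\begin{lemma}\label{l:yw}
The function $y$ vanishes for $t \leq 1$ and lies in $C^\infty([0,\infty),\Cub^j(\R))$ for every $j$. The linear map $(v_0,g) \mapsto p[y,w]$ satisfies
\[
\|p[y,w]\|_Z \lesssim \|v_0\|_\infty+\|g\|_{Y_3}.
\]
\end{lemma}
\begin{proof}
Since $S(t)$ is smooth and vanishes for $t \leq 1$, all derivatives of $y$ fall on $S$ and there are no boundary terms. The function $w$ is continuous in time by~\eqref{e:Jyw}. The estimate follows from~\eqref{e:S} and
\[
\int_0^t(1+t-s)^{-\frac m2}(1+s)^{-\frac32}\,\de s \lesssim (1+t)^{-\frac m2}, \qquad m = 0,1,2,3.
\]
Indeed, the integrand is $\lesssim (1+t)^{-m/2}(1+s)^{-3/2}$ for $s \leq t/2$, and $\lesssim (1+t)^{-m/2}(1+t-s)^{-3/2}$ for $s \geq t/2$.
\end{proof}

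\section{Nonlinear stability analysis}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Throughout, $E_0<\epsilon$ with $\epsilon$ sufficiently small.

\medskip
\noindent\textbf{The fixed point.} For $g \in Y_3$ with $\|g\|_{Y_3} \leq E_0$, define $y$ and $w$ by~\eqref{e:yw} and put $\Gamma(g) = \Non(\cdot,p[y,w])$. By Lemma~\ref{l:yw} and Corollary~\ref{c:N}, $\Gamma$ is well defined on this ball and
\[
\|\Gamma(g)\|_{Y_3} \lesssim E_0^2, \qquad \|\Gamma(g)-\Gamma(\tilde g)\|_{Y_3} \lesssim E_0\|g-\tilde g\|_{Y_3}.
\]
So $\Gamma$ is a contraction of the ball. From now on $g$ is its fixed point. We have
\begin{equation}\label{e:fix}
\|g\|_{Y_3} \lesssim E_0^2, \qquad \|p[y,w]\|_Z \lesssim E_0.
\end{equation}

\noindent\textbf{The solution.} Put $u = U[y]+w$ and $\vt = u-\phi_0 = Jy+w+Q$. By Lemma~\ref{l:yw}, $Q$ lies in $C^1([0,\infty),\Cub^2(\R))$ and $Q(0) = 0$. Therefore
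\[
Q(t) = \int_0^t\re^{\El_0(t-s)}(\partial_s-\El_0)Q(s)\,\de s.
\]
Adding this to~\eqref{e:Jyw} and using $g = \Non$ and~\eqref{e:N}, we obtain~\eqref{e:mild}. Hence $u$ is the unique solution of~\eqref{RD2} in $X$ with $u(0) = \phi_0+v_0$.

From~\eqref{e:fix}, \eqref{e:CH} and~\eqref{e:U} we read off that $\psi = h(y)$ satisfies
\begin{equation}\label{e:psi}
\big\|\partial_\xx^j\psi(t)\big\|_\infty \lesssim E_0(1+t)^{-\frac j2} \quad (j = 0,1,2), \qquad \|\partial_t\psi(t)\|_\infty \lesssim E_0(1+t)^{-\frac12},
\end{equation}
and that
\begin{equation}\label{e:forward}
\big\|u(t)-\phi\big(\cdot+\psi(\cdot,t);k_0(1+\psi_\xx(\cdot,t))\big)\big\|_\infty \lesssim E_0(1+t)^{-1}.
\end{equation}
In particular $\|\vt(t)\|_\infty \lesssim E_0$. Restarting~\eqref{e:mild} at time $\max\{t-1,0\}$ and using~\eqref{e:short} gives $\|\vt_\xx(t)\|_\infty \lesssim E_0\min\{t,1\}^{-1/2}$. This proves~\eqref{e:m1}.

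\medskip
\noindent\textbf{The phase modulation.} Since $\|\psi_\xx\|_\infty \leq \frac12$, the map $\xx \mapsto \xx+\psi(\xx,t)$ is a diffeomorphism of $\R$. Write its inverse as $\xx \mapsto \xx-\gamma(\xx,t)$. Then $\gamma$ is smooth by the implicit function theorem, and
\begin{equation}\label{e:gamma}
\gamma = \psi, \qquad \gamma_\xx = \frac{\psi_\xx}{1+\psi_\xx}, \qquad \partial_t\gamma = \frac{\partial_t\psi}{1+\psi_\xx}, \qquad \gamma_{\xx\xx} = \frac{\psi_{\xx\xx}}{(1+\psi_\xx)^3},
\end{equation}
where the right-hand sides are evaluated at $(\xx-\gamma(\xx,t),t)$. Thus $\gamma(0) = 0$. Further differentiation shows that all $\xx$-derivatives of $\gamma(t)$ are bounded. The bounds~\eqref{e:m4} follow from~\eqref{e:psi}, and so does
\begin{equation}\label{e:gz}
|\gamma_\xx(\xx,t)-\psi_\xx(\xx-\gamma(\xx,t),t)| \lesssim E_0^2(1+t)^{-1}.
\end{equation}
Evaluating~\eqref{e:forward} at $\xx-\gamma(\xx,t)$ and using~\eqref{e:gz} gives~\eqref{e:m3}. Then~\eqref{e:m2} follows from~\eqref{e:m3} and~\eqref{e:m4}.

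\medskip
\noindent\textbf{Approximation by the viscous Hamilton-Jacobi equation.} By~\eqref{e:CH}, a function $\breve\gamma \in X$ solves~\eqref{e:HJ} if and only if $\breve y = h^{-1}(\breve\gamma) \in X$ solves $H\breve y = 0$. So the unique solution with $\breve\gamma(0) = \Pt_0^*v_0$ is
\[
\breve\gamma(t) = h(\breve y(t)), \qquad \breve y(t) = \re^{At}h^{-1}\big(\Pt_0^*v_0\big).
\]
Write $\|v\|_{(t)} = \|v\|_\infty+\sqrt t\,\|v_\xx\|_\infty$, so that $\|\re^{At}v\|_{(t)} \lesssim \|v\|_\infty$. By~\eqref{e:psi}, \eqref{e:gamma}, \eqref{e:gz} and the mean value theorem, $\|\gamma(t)-\psi(t)\|_{(t)} \lesssim E_0^2(1+t)^{-1/2}$. Since $\psi = h(y)$ and $\|y(t)\|_{(t)}+\|\breve y(t)\|_{(t)} \lesssim E_0$, it follows that
\begin{equation}\label{e:compare}
\|\gamma(t)-h(\breve y(t))\|_{(t)} \lesssim E_0^2(1+t)^{-\frac12}+\|y(t)-\breve y(t)\|_{(t)}.
\end{equation}
Finally,
\[
y(t)-\breve y(t) = \big(S(t)-\re^{At}\Pt_0^*\big)v_0+\int_0^tS(t-s)g(s)\,\de s+\re^{At}\big(\Pt_0^*v_0-h^{-1}(\Pt_0^*v_0)\big).
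\]
In the norm $\|\cdot\|_{(t)}$, the first term is $\lesssim E_0(1+t)^{-1/2}$ by~\eqref{e:Sheat}. The second is $\lesssim E_0^2$ by~\eqref{e:fix} and Lemma~\ref{l:yw}, applied with zero initial datum. The third is $\lesssim E_0^2$ because $h^{-1}(s) = s+O(s^2)$. This proves~\eqref{e:m5}.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

\subsection{Approximation of phase and wavenumber}

De Rijk asked whether the right-hand side of~\eqref{e:m5} can be improved~\cite[Section~6.4]{dR}. Because the forcing $g$ is integrable in time, the term $E_0^2$ disappears after a quadratic correction of the initial phase. We make no such claim for the uncorrected initial phase.

\begin{proposition}
In the setting of Theorem~\ref{t:main}, equation~\eqref{e:HJ} has a solution $\gamma_\infty \in X$ with
\[
\big\|\gamma_\infty(0)-\Pt_0^*v_0\big\|_\infty \lesssim E_0^2, \qquad \|\gamma(t)-\gamma_\infty(t)\|_{(t)} \lesssim E_0(1+t)^{-\frac12}, \qquad t>0.
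\]
\end{proposition}
\begin{proof}
Let $\tilde g(\xx,s) = (\Pt_0^*g)(\xx-as,s)$ and put
\[
y_\infty(t) = \re^{At}\Big(\Pt_0^*v_0+\int_0^\infty\tilde g(s)\,\de s\Big), \qquad \gamma_\infty = h(y_\infty).
\]
The first bound follows from~\eqref{e:fix}. Estimate~\eqref{e:compare} holds with $y_\infty$ in place of $\breve y$, so it remains to bound $y-y_\infty$ for $t \geq 1$. The contribution of $v_0$ is controlled by~\eqref{e:Sheat}. For $s \leq t/2$ we have $\re^{At}\tilde g(s) = \re^{A(t-s)}\re^{ds\partial_\xx^2}\Pt_0^*g(s)$. Hence~\eqref{e:Sheat} and $\|\partial_\xx^j\re^{A(t-s)}(\re^{ds\partial_\xx^2}-I)\| \lesssim st^{-1-j/2}$ give
\[
\big\|S(t-s)g(s)-\re^{At}\tilde g(s)\big\|_{(t)} \lesssim E_0^2\big(t^{-\frac12}+st^{-1}\big)(1+s)^{-\frac32}.
\]
The integral of this over $[0,t/2]$ is $\lesssim E_0^2t^{-1/2}$. By~\eqref{e:S} and~\eqref{e:fix}, the same bound holds for $\int_{t/2}^t\|S(t-s)g(s)\|_{(t)}\,\de s$ and for $\int_{t/2}^\infty\|\re^{At}\tilde g(s)\|_{(t)}\,\de s$.
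\end{proof}

\subsection{Large modulations}

Our argument needs the coefficient in~\eqref{e:bad} to be small, and so it needs $\|\psi\|_\infty$ to be small. As it stands, it does not cover the large bounded phase modulations of~\cite{AdR2}, nor modulations with different wavenumbers at $\pm\infty$. It would be interesting to know whether the corrector $\phi_2$ also helps in those problems.

\appendix

\section{A pointwise estimate}\label{app:A}

The following bound is a standard integration by parts. Variants of it appear in~\cite[Lemma~A.1]{HDRS} and~\cite[Lemma~A.1]{dR}.

\begin{lemma}\label{l:kernel}
Let $b = \xi^m\beta$ be a symbol of order $m$. Suppose that $\lambda$ is $C^2$ near the $\xi$-support of $b$ and satisfies on this support
\[
\Re\lambda(\xi) \leq -\theta\xi^2, \qquad |\lambda'(\xi)-\ri a| \leq C|\xi|, \qquad |\lambda''(\xi)| \leq C.
\]
Then the kernel~\eqref{e:kernel} obeys
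\[
|K(\xx,\xt,t)| \lesssim t^{-\frac{m+1}2}\left(1+\frac{(\xx-\xt+at)^2}t\right)^{-1}, \qquad t \geq 1,
\]
and~\eqref{e:T} holds. The constants depend only on $m$, $\theta$, $C$ and the bounds on $\beta$.
\end{lemma}
\begin{proof}
Substitute $\xi = \eta/\sqrt t$, and put $z = (\xx-\xt+at)/\sqrt t$ and $\mu(\eta) = t\lambda(\eta/\sqrt t)-\ri a\eta\sqrt t$. Then
\[
K(\xx,\xt,t) = \frac{t^{-\frac{m+1}2}}{2\pi}\int_\R\re^{\ri\eta z}G(\eta)\,\de\eta, \qquad G(\eta) = \eta^m\re^{\mu(\eta)}\beta\big(\eta/\sqrt t,\xx,\xt\big).
\]
On the support of $G$ we have $\Re\mu \leq -\theta\eta^2$, $|\mu'| \leq C|\eta|$ and $|\mu''| \leq C$. So $|G|+|G'|+|G''| \lesssim \re^{-\theta\eta^2/2}$ for $t \geq 1$. Two integrations by parts give
\[
(1+z^2)\left|\int_\R\re^{\ri\eta z}G\,\de\eta\right| = \left|\int_\R\re^{\ri\eta z}(G-G'')\,\de\eta\right| \lesssim 1.
\]
This is the pointwise bound. Integrating it in $\xt$ yields~\eqref{e:T}.
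\end{proof}

\end{document}
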